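\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathscr{C}}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\title[Termination of the expansion of Boutet de Monvel--Sj\"ostrand]{On the termination of the asymptotic expansion of Boutet de Monvel--Sj\"ostrand on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in every dimension, all smooth contact forms on the CR sphere whose Szeg\H{o} kernel has no logarithmic term. They are exactly the pseudo-Einstein forms.
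\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the main result}

Let $X$ be the boundary of a relatively compact strongly pseudoconvex domain $M=\{\rho>0\}$ in a complex manifold of dimension $n+1$, $n\geq1$. A contact form $\omega$ on $X$ gives a volume form, hence a Szeg\H{o} projection $\Pi$ and a reproducing kernel $S$ of the Hardy space. The singularity of these kernels is described by the following theorem \cite{BouSj76} (see \cite[Sections 1 and 4]{Hi06} for the last two assertions).

\begin{theorem}[Boutet de Monvel--Sj\"ostrand]\label{t-BS}
Locally and modulo smooth functions,
\begin{equation}\label{e-BS}
\Pi(x,y)\equiv\int_0^\infty e^{it\phi(x,y)}a(x,y,t)\,dt,\qquad a(x,y,t)\sim\sum_{j=0}^{\infty}a_j(x,y)t^{n-j},
\end{equation}
with a complex phase $\phi$. On the diagonal of $M$,
\begin{equation}\label{e-diag}
S(z,\ol z)=A(z)\rho(z)^{-n-1}+\psi(z)\log\rho(z),\qquad A,\psi\in\C^\infty(\ol M).
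\end{equation}
Up to any fixed order, the singular part of \eqref{e-diag} at $x\in X$ is determined by finite jets of $\rho$ and $\omega$ at $x$.
\end{theorem}

The coefficient $a_1$ was identified with a multiple of the Tanaka--Webster scalar curvature by Hsiao and Shen \cite{HS20} (see also \cite{CHH}). The coefficients $a_j$ with $j>n$ produce the logarithmic term. They depend on choices, but the Taylor series of $\psi$ along $X$ does not. We say that the expansion \emph{terminates} if $\psi$ vanishes to infinite order along $X$.

To decide when this happens is an old problem, going back to Ramadanov's conjecture for the Bergman kernel \cite{Ra81}. For the Szeg\H{o} kernel there are two unknowns, the CR structure and the contact form. For $n=1$, Hirachi \cite{Hi93} showed that $\psi|_X$ obeys a linear transformation law under a change of contact form. Takeuchi \cite{Ta20}, extending results of \cite{Hi93}, proved that if $X$ admits a pseudo-Einstein form, then the expansion terminates exactly when $X$ is spherical and $\omega$ is pseudo-Einstein.

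For $n\geq2$, most work concerns circle bundles with their connection forms. Lu and Tian \cite{LT04} proved a rigidity theorem near the Fubini--Study metric and conjectured that it holds globally. Their theorem was extended to small perturbations of Hermitian symmetric spaces in \cite{LPZ26} (see \cite{LS26} for the Bergman kernel). Terminating examples were found in \cite{EZ10,ALZ13,EXX26}, and termination was characterized by the Tian--Yau--Zelditch coefficients in \cite{EXX26,PS26}. To our knowledge, the contact forms with terminating expansion have not been determined on any compact CR manifold of dimension at least five. We determine them on the sphere, with no assumption of symmetry, smallness or analyticity.

Put $N=n+1$. Let $B\subset\mathbb C^N$ be the unit ball, $X=\pr B$, $\rho=1-|z|^2$, and let $\omega_0$ be the standard contact form. The volume form of $\omega=e^\Upsilon\omega_0$ is a constant multiple of $w\,d\mu$, where $w=e^{N\Upsilon}$ and $d\mu$ is the invariant probability measure. Every smooth positive measure on $X$ arises in this way. We write $S_w$ for the Szeg\H{o} kernel of $w\,d\mu$ and $\psi_w$ for its logarithmic coefficient.

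\begin{theorem}\label{t-main}
Let $n\geq1$ and let $w\in\C^\infty(X)$ be positive. The following are equivalent.
\begin{enumerate}
\item The expansion terminates.
\item $\psi_w=0$ on $X$, and $\psi_w$ vanishes to infinite order at one point of $X$.
\item $\log w$ is CR pluriharmonic; equivalently \cite{Lee88,Hi93}, $\omega$ is pseudo-Einstein.
\item $S_w(z,\ol z)=e^{-2\,{\rm Re}\,h(z)}(1-|z|^2)^{-N}$ for some $h\in\C^\infty(\ol B)$ holomorphic in $B$.
\end{enumerate}
\end{theorem}

For circle invariant weights this gives a global rigidity theorem of Lu--Tian type, in which the volume form varies and the metric is fixed.

\begin{corollary}\label{c-proj}
Give $\mathcal O(k)\to\mathbb{CP}^n$ the Fubini--Study metric, and let $\mathcal B_k\sim\sum_{j\geq0}b_jk^{n-j}$ be its Bergman kernel function with respect to a smooth volume form $dV$. Then $b_j\equiv0$ for all $j>n$ if and only if $dV$ is a constant multiple of the Fubini--Study volume form.
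\end{corollary}

The case $n=1$ of Theorem~\ref{t-main} follows from \cite{Hi93}. Two difficulties arise for $n\geq2$.

First, the equations are nonlinear. The CR $Q$-curvature of $\omega$ vanishes exactly when (3) holds, because its transformation law is linear in $\log w$ \cite{FH03,Gr84}. But already for $n=2$, the function $\psi_w|_X$ is not a multiple of the $Q$-curvature (Remark~\ref{r-nonlinear}).

Second, the theorem is false locally, so no pointwise computation of coefficients can prove it. By \cite[Corollary 3]{EXX26}, suitable circle bundles over the product of a compact ball quotient and a projective space are spherical and have terminating expansion. Their connection forms are not pseudo-Einstein, since the base is not Einstein. These examples also show that the sphere cannot be replaced by an arbitrary compact spherical CR manifold.

We do not settle the conjectures of Ramadanov and Lu--Tian themselves, in which the CR structure varies.

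The proof runs as follows. We first reduce to a real analytic weight. We then sum the infinitely many equations expressing termination into one exact integral identity on each small hyperplane section of the sphere (Theorem~\ref{t-identity}). We read this identity as a \emph{linear} Fredholm equation for the complexification of $w$. The equation makes sense on all hyperplane sections, and it continues a logarithmic derivative of $w$ meromorphically to $B\times\mathbb{CP}^n$. Termination forces the poles to be characteristic, while a pole closest to the sphere cannot be characteristic. So there are no poles, and the compactness of $\mathbb{CP}^n$ finishes the proof.

Several tools are borrowed. Proposition~\ref{p-symbol} is a form, for the ball, of the method of Kashiwara \cite{Ka77} and Boutet de Monvel (see \cite{HKN93,Hi06}). The proof of analyticity uses the parameter trick of Angenent \cite{An90}. Lemma~\ref{l-char} resembles the analysis of poles of Huygens potentials in \cite{BV00}, and Section~\ref{s-nopoles} is in the spirit of Zerner's continuation theorem \cite{Ze71}.

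\section{Preliminaries}

\subsection{Standard notations and some background}

We write $z\cdot\zeta=\sum z_j\zeta_j$, $E=\sum z_j\pr_{z_j}$ and $(a)_k=a(a+1)\cdots(a+k-1)$. The kernel $S_w(z,\zeta)$ is holomorphic on $B\times B$, and $S_1=(1-z\cdot\zeta)^{-N}$. Let $T_w$ be the Toeplitz operator with symbol $w$ on the Hardy space of $d\mu$. The reproducing property and the norms of the monomials give
\begin{equation}\label{e-toeplitz}
T_wS_w(\cdot,\zeta)=S_1(\cdot,\zeta),\qquad T_{z^\alpha\ol z^\beta}=\big((E+N)_{|\beta|}\big)^{-1}\pr_z^\beta z^\alpha .
\end{equation}

Let $\mathcal H^{a,b}$ be the space of harmonic polynomials of bidegree $(a,b)$. A real function $u\in\C^\infty(X)$ is CR pluriharmonic if it is locally the real part of a CR function. On the sphere this means that $u=2\,{\rm Re}\,h$ with $h\in\C^\infty(\ol B)$ holomorphic, or that $u$ has no component in any $\mathcal H^{a,b}$ with $ab\neq0$. For such $h$, multiplication by $e^h$ is an isometry between weighted Hardy spaces, so
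\begin{equation}\label{e-gauge}
S_{|e^h|^2w}(z,\ol z)=e^{-2\,{\rm Re}\,h(z)}S_w(z,\ol z).
\end{equation}

The complexification of $X$ is
\[
Z=\{(z,\zeta)\in\mathbb C^N\times\mathbb C^N;\ z\cdot\zeta=1\},
\]
in which $X$ is embedded by $x\mapsto(x,\ol x)$. The Taylor series of a smooth function on $X$ at $x$ is a formal holomorphic function on $Z$ at $(x,\ol x)$.

\subsection{Formal symbols}

Put $\tau=z\cdot\xi$. A \emph{symbol of degree $d\in\mathbb Z$} is an expression $\tau^df(z,\xi/\tau)$, where $f$ is a holomorphic function on an open subset of $Z$, or a formal power series at a point of $Z$. It is determined by its restriction $f$ to $Z$. A \emph{formal symbol} is a sum $a=\sum_{j\leq d}a_j$ with $a_j$ of degree $j$.

Formal symbols form an associative algebra for the usual product
\[
a\#b=\sum_\alpha\frac1{\alpha!}\pr_\xi^\alpha a\,\pr_z^\alpha b .
\]
It contains the differential operators, with $\xi_j$ standing for $\pr_{z_j}$. An element with nowhere vanishing leading term has a two-sided inverse.

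Let $L=\sum\pr_{z_j}\pr_{\xi_j}$. It lowers degrees, so $e^L$ acts on formal symbols. The Leibniz rule gives, for $g=g(z)$,
\begin{gather}
a\#e^Lb=\sum_\alpha\frac1{\alpha!}\pr_\xi^\alpha\big(a\,\pr_z^\alpha b\big),\label{e-amp}\\
\xi_j\#e^Lb=e^L(\xi_jb),\qquad (e^Lb)\#g=e^L(bg),\qquad z_j\#e^Lb=e^L(z_jb-\pr_{\xi_j}b).\label{e-rules}
\end{gather}
From \eqref{e-rules} and Euler's identity we get
\begin{equation}\label{e-euler}
e^L(\tau b)=(E+N+d)\#e^Lb\qquad\text{if $b$ has degree $d$}.
\end{equation}
Put $\check a=\sum(-1)^ja_j$. The transposition $a^t=e^L\check a$ reverses products, and $(e^Lb)^t=\check b$.

\subsection{A recursive formula for the coefficients}

Let $W$ be a nowhere vanishing function on $Z$, local or formal. Let $p$ be the symbol of degree $-n$ with $p|_Z=W$, and define
\[
q[W]=\sum_{j\leq n}q_j=(e^Lp)^{-1}.
\]
By \eqref{e-amp}, $q_n=1/p$ and
\begin{equation}\label{e-rec}
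p\,q_{n-i}=-\sum_{l=1}^i\sum_{|\alpha|=l}\frac1{\alpha!}\pr_\xi^\alpha\big(q_{n-i+l}\,\pr_z^\alpha p\big),\qquad i\geq1.
\end{equation}
By \eqref{e-rules},
\begin{equation}\label{e-factor}
q[gW]=g^{-1}q[W]\qquad\text{for every nowhere vanishing }g=g(z).
\end{equation}

Fix $x\in X$, and write $\zeta$ for $\ol z$, so that $\rho=1-z\cdot\zeta$. A \emph{singular part} at $x$ is an expression $A\rho^{-m}+\psi\log\rho$, where $A,\psi$ are formal power series in $(z,\zeta)$ at $(x,\ol x)$, taken modulo formal power series. As in \cite{Hi06}, put
\[
\Phi_j(t)=j!\,t^{-j-1}\quad(j\geq0),\qquad\Phi_j(t)=\frac{(-1)^j}{(-j-1)!}\,t^{-j-1}\log t\quad(j<0),
\]
and associate with a formal symbol $a$ the singular part
\[
[a]=\sum_ja_j(z,\zeta)\Phi_j(\rho).
\]
Since $a_j|_Z$ is arbitrary and determines $a_j$, descending induction on $j$ shows that $a\mapsto[a]$ is a bijection. The logarithmic coefficient of $[a]$ restricts to $-a_{-1}$ on $Z$, and it vanishes if and only if $a_j=0$ for all $j<0$. Since $\Phi_j'=-\Phi_{j+1}$ modulo polynomials, we have $D[a]=[D\#a]$ for every differential operator $D(z,\pr_z)$.

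\begin{proposition}\label{p-symbol}
Let $w\in\C^\infty(X)$ be positive. At every point of $X$, the singular part of $n!\,S_w$ is $[q]$, where $q=q[w]$.
\end{proposition}

\begin{proof}
Up to a fixed order, both sides depend only on a finite jet of $w$ at the point. So we may assume that $w=\sum c_{\alpha\beta}z^\alpha\ol z^\beta$ is a polynomial which is positive on $X$, with $|\beta|\leq d$. By \eqref{e-toeplitz},
\[
D_w:=(E+N)_d\,T_w=\sum c_{\alpha\beta}(E+N+|\beta|)_{d-|\beta|}\,\pr_z^\beta z^\alpha
\]
is a differential operator. Repeated use of \eqref{e-euler} gives
\begin{equation}\label{e-Dw}
D_w=e^L\Big(\sum c_{\alpha\beta}\tau^{d-|\beta|}z^\alpha\xi^\beta\Big)=e^L(\tau^{n+d}p)=(E+1)_{n+d}\#e^Lp .
\end{equation}
Since $n!\,S_1=(E+1)_n\rho^{-1}$, the first identity in \eqref{e-toeplitz} gives $n!\,D_wS_w=(E+1)_{n+d}\,\rho^{-1}$. If $[a]$ is the singular part of $n!\,S_w$, it follows that $D_w\#a=(E+1)_{n+d}$. By \eqref{e-Dw}, $e^Lp\#a=1$.
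\end{proof}

\section{The classification of the weights with terminating expansion}

The implications (3)$\Rightarrow$(4)$\Rightarrow$(1)$\Rightarrow$(2) in Theorem~\ref{t-main} follow from \eqref{e-gauge}. For $n=1$, the function $w\psi_w|_X$ is a nonzero multiple of $\Box_b\ol\Box_b\log w$ by \cite{Hi93}, so (2) implies (3). In this section we assume $n\geq2$ and prove (2)$\Rightarrow$(3).

\subsection{Real analyticity of the weight}

Fix finitely many smooth vector fields spanning $T^{1,0}X\oplus T^{0,1}X$. A \emph{horizontal derivative of order $l$} is a product of $l$ of them.

\begin{lemma}\label{l-structure}
Let $u=\log w$. On $X$ we have
\[
w\,q_{-1}[w]=\frac{(-1)^n}{N!}Pu+\mathcal N(u).
\]
Here $P$ is a differential operator acting on $\mathcal H^{a,b}$ by the scalar $(a)_N(b)_N$, and $\mathcal N(u)$ is a polynomial, with smooth coefficients, in the horizontal derivatives of $u$ of order at most $2n+1$.
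\end{lemma}

\begin{proof}
We first work at $x=e_1$, with the coordinates $z_1$, $z'=(z_2,\ldots,z_N)$ and $\eta=\xi'/\xi_1$ on $Z$. Then $p=\xi_1^{-n}e^v$, where $v=u-n\log(z_1+z'\cdot\eta)$. On a symbol $\xi_1^dg(z,\eta)$, the derivatives $\pr_{\xi'}$ and $\pr_{\xi_1}$ lower $d$ by one and act on $g$ as $\pr_\eta$ and $d-\eta\cdot\pr_\eta$, respectively.

Give $\pr_{z_1}^a\pr_{z'}^\beta\pr_\eta^\gamma v$ the order $2a+|\beta|+|\gamma|$, and give $\eta$ the order $-1$. Each pair $(\pr_{z_j},\pr_{\xi_j})$ raises the total order by two. By \eqref{e-rec}, $\xi_1^i\,pq_{n-i}$ is a polynomial in $\eta$ and the derivatives of $v$ of positive order, and it has total order $2i$. Take $i=N$ and $\eta=0$. In every monomial which is nonlinear in $u$, each factor then has order at most $2n+1$.

The complexified horizontal distribution is spanned by the $\pr_{\eta_j}$ and the fields $Y_j=\pr_{z_j}-\eta_j\pr_{z_1}$, $j\geq2$. We have $\pr_{z_1}=[Y_j,\pr_{\eta_j}]$, and $Y^\beta\pr_{z_1}^a\pr_\eta^\gamma=\pr_{z'}^\beta\pr_{z_1}^a\pr_\eta^\gamma$ at $\eta=0$. So a derivative of order $l$ at $e_1$ is a combination of horizontal derivatives of order at most $l$. Unitary invariance, local sections of $U(N)\to X$ and a partition of unity give the assertion on $\mathcal N$. There is no constant term, because $\psi_1=0$.

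It remains to compute the variation $\dot q$ of $q$ at $w=1$ in a direction $f\in\mathcal H^{a,b}$. Identity \eqref{e-Dw} is linear in $w$. Differentiating $D_w\#q[w]=(E+1)_{n+d}$ gives $D_1\#\dot q=-D_f\#q[1]$, and $D_f=D_1T_f$. Since $f$ is harmonic, $e^Lf(z,\xi)=f(z,\xi)$, and \eqref{e-toeplitz} gives
\begin{align*}
T_fS_1&=(N)_b\big((E+N)_b\big)^{-1}\big(f(z,\zeta)\rho^{-N-b}\big)\\
&=f(z,\zeta)\,\frac{\Gamma(N+a)\Gamma(N+b)}{n!\,\Gamma(N+a+b)}\;{}_2F_1(N+a,N+b;N+a+b;z\cdot\zeta).
\end{align*}
By \cite[15.3.12]{AS}, this hypergeometric function is, near $1$, the sum of a meromorphic function and a holomorphic multiple of $\log\rho$. The coefficient of $\log\rho$ at $1$ is $(-1)^n\Gamma(N+a+b)/(N!\,\Gamma(a)\Gamma(b))$, which is zero if $ab=0$. As $D_1$ is an invertible symbol, $[\dot q]$ is the singular part of $-n!\,T_fS_1$. Hence $\dot q_{-1}=(-1)^n(a)_N(b)_Nf/N!$ on $X$.
\end{proof}

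Up to a constant, $P$ is Graham's operator \cite{Gr84}.

\begin{theorem}\label{t-analytic}
If $\psi_w=0$ on $X$, then $\log w$ is the sum of a CR pluriharmonic function and a real analytic function.
\end{theorem}

\begin{proof}
By \eqref{e-gauge}, we may assume that $u=\log w$ has no components in the $\mathcal H^{a,b}$ with $ab=0$. Let $\mathcal G$ be the inverse of $P$ on the other $\mathcal H^{a,b}$, extended by zero. By Proposition~\ref{p-symbol} and Lemma~\ref{l-structure},
\[
u=\mathcal F(u),\qquad \mathcal F:=(-1)^NN!\,\mathcal G\mathcal N .
\]
For $g\in U(N)$, the function $u\circ g$ satisfies the same hypotheses, and hence the same equation.

Fix an integer $k>n+1$, so that the Sobolev space $H^k(X)$ is an algebra. Put $\mathcal W^l=(1+\Delta_b)^{-l/2}H^k(X)$, where $\Delta_b\geq0$ is the standard sublaplacian. Horizontal derivatives of order at most $l$ map $\mathcal W^l$ continuously to $H^k$. This follows from the $L^2$ estimates of Folland and Stein \cite{FS74}, because the generators of $U(N)$ span $TX$, commute with $\Delta_b$ and preserve the horizontal distribution.

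The eigenvalue of $1+\Delta_b$ on $\mathcal H^{a,b}$ is comparable to $(1+a)(1+b)$. So $\mathcal G$ maps $H^k$ continuously to $\mathcal W^{2n+2}$, which embeds compactly in $\mathcal W^{2n+1}$. Thus $\mathcal F$ is a continuous polynomial map of $\mathcal W^{2n+1}$ to itself, and $\mathcal F'(u)$ is compact.

Let $\pi$ be the projection onto $\bigoplus_{a+b\leq m}\mathcal H^{a,b}$, with $m$ so large that $\|(1-\pi)\mathcal F'(u)\|<1$. The map $\mathcal J(v)=v-(1-\pi)\mathcal F(v)$ then has an analytic inverse near $u$. For $g$ near the identity, $u\circ g$ is near $u$ and $\mathcal J(u\circ g)=(\pi u)\circ g$. The right side is real analytic in $g$. Hence so is $g\mapsto u\circ g\in\mathcal W^{2n+1}\subset\C^0(X)$. Since $U(N)$ acts transitively, $u$ is real analytic.
\end{proof}

Assume now (2). By Theorem~\ref{t-analytic} and \eqref{e-gauge}, we may assume that $w$ is real analytic. We extend it to a nowhere vanishing holomorphic function $w(z,\zeta)$ on a connected neighborhood of $X$ in $Z$. All $q_j=q_j[w]$ are holomorphic there. For $j<0$ they vanish to infinite order at one point, by Proposition~\ref{p-symbol}. Therefore
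\begin{equation}\label{e-term}
q_j\equiv0\qquad\text{for all }j<0.
\end{equation}

\subsection{An exact identity on hyperplane sections}

Put $r_j=(-1)^{n-j}q_j$ and $r=\sum_{j=0}^nr_j$. Transposing $q\#e^Lp=1$ and using \eqref{e-term}, we get $p\#e^Lr=1$. By \eqref{e-rules},
\begin{equation}\label{e-dual}
p\#e^L(rg)=g\qquad\text{for every polynomial }g(z).
\end{equation}

Let $\mathcal P$ be the set of complex affine hyperplanes of $\mathbb C^N$ which meet $B$. For $|z|>1$ we put $Q_z=\{\zeta;\ z\cdot\zeta=1\}$. This identifies $\mathcal P$ with the connected complex manifold $\mathbb{CP}^N\setminus\ol B$, the points at infinity being the hyperplanes through the origin.

For $Q\in\mathcal P$, let $\zeta_Q$ be its point nearest to the origin, and put $s=1-|\zeta_Q|^2$. Let $U$ be a linear isometry of $\mathbb C^n$ onto $Q-\zeta_Q$. For $\sigma,f$ holomorphic near $Q\cap\ol B$ in $Q$, define
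\begin{equation}\label{e-form}
\langle\sigma,f\rangle_Q=\sum_{j=0}^n\pr_t^j\Big|_{t=s}\Big(t^{n-1}\int_{S^{2n-1}}\sigma(\zeta)\,\ol{f(\zeta)}\,r_j(\ol\zeta,\zeta)\,d\mu(\eta)\Big),\qquad\zeta=\zeta_Q+\sqrt t\,U\eta .
\end{equation}
Here $d\mu$ is the invariant probability measure of $S^{2n-1}$. Formula \eqref{e-form} involves $r_j(\ol\zeta,\zeta)$ only for $|\zeta|$ near $1$. It therefore makes sense for \emph{every} $Q\in\mathcal P$.

\begin{theorem}\label{t-identity}
There is $\varepsilon>0$ such that $\langle w(z,\cdot),f\rangle_{Q_z}=0$ for $1<|z|<1+\varepsilon$ and all polynomials $f$.
\end{theorem}

\begin{proof}
After a rotation, $z=Re_1$ with $R>1$. Then $\zeta_0:=\zeta_{Q_z}=e_1/R$ and $R-1/R=Rs$. Put $g(y)=\ol{f(\ol y)}$ and
\[
c_j(y,\xi)=p(z,\xi)\,r_j(y,\xi)\,g(y).
\]
This function is homogeneous in $\xi$ of degree $-m$, where $m=n-j\geq0$. For $R$ near $1$, it is holomorphic on a fixed polydisc about $(e_1,e_1)$, whose size is independent of $f$ and of the rotation. By Cauchy's estimates, the series below converge absolutely when $s$ is small.

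The $j$-th integrand in \eqref{e-form} is $c_j(\ol\zeta,\zeta)$. For $F$ real analytic near $0\in\mathbb C^n$, Pizzetti's formula reads
\[
t^{n-1}\int_{S^{2n-1}}F(\sqrt t\,\eta)\,d\mu(\eta)=(n-1)!\sum_{k\geq0}\frac{t^{k+n-1}}{(k+n-1)!\,k!}(\pr_\eta\cdot\pr_{\ol\eta})^kF(0).
\]
Let $L'=\sum_{i\geq2}\pr_{y_i}\pr_{\xi_i}$, and set $1/(-1)!=0$. Divided by $(n-1)!$, the $j$-th term of \eqref{e-form} is
\[
\sum_{k}\frac{s^{k+m-1}}{(k+m-1)!\,k!}\,(L')^kc_j(\zeta_0,\zeta_0)
=\sum_{k,i}\frac{s^{k+i+m-1}(-R)^i}{(k+m-1)!\,k!\,i!}\,\pr_{y_1}^i(L')^kc_j(z,\zeta_0),
\]
by Taylor's formula in $y_1$.

The function $\pr_{y_1}^i(L')^kc_j$ has degree $-(k+m)$ in $\xi$. So at $\xi=e_1/R$, applying $\pr_{\xi_1}^i$ multiplies it by $(-R)^i(k+m)_i$. Moreover
\[
\frac1{(k+m-1)!}=\frac{(k+m)_i}{(k+i+m-1)!},
\]
including the case $k+m=0$. Collecting the terms with $k+i=l$, we obtain
\[
\langle w(z,\cdot),f\rangle_{Q_z}=(n-1)!\sum_{d\geq0}\frac{s^{d-1}}{(d-1)!}\sum_{l+n-j=d}\frac1{l!}(\pr_y\cdot\pr_\xi)^lc_j(z,\zeta_0).
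\]
By \eqref{e-amp}, the inner sum is the component of degree $-d$ of $p\#e^L(rg)$, evaluated at $(z,\zeta_0)$. It vanishes for $d\geq1$ by \eqref{e-dual}. The term $d=0$ has coefficient zero.
\end{proof}

\subsection{Continuation by a Fredholm equation}

We now regard the $r_j$ as known and $w(z,\cdot)$ as the unknown. Identify $Q\cap B$ with the unit ball of $\mathbb C^n$ by $\eta\mapsto\zeta_Q+\sqrt s\,U\eta$. Locally on $\mathcal P$, we choose $U$ to depend real analytically on $Q$. Let $H$ be the Hardy space of $S^{2n-1}$, with projection $\Pi_0$ and Euler operator $E$. Let $H_n=\{\sigma\in H;\ E^n\sigma\in H\}$, with the graph norm.

\begin{lemma}\label{l-fredholm}
We have $s\langle\sigma,f\rangle_Q=(\mathcal A_Q\sigma\,|\,f)_H$, where $\mathcal A_Q:H_n\to H$ is a Fredholm operator of index zero depending real analytically on $Q$. After decreasing $\varepsilon$, the kernel of $\mathcal A_{Q_z}$ is spanned by $w(z,\cdot)$ for $1<|z|<1+\varepsilon$.
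\end{lemma}

\begin{proof}
In \eqref{e-form}, the operator $t\pr_t$ sends $\sigma\ol f$ to $\frac12(E\sigma)\ol f+\frac12\sigma\ol{Ef}$. On holomorphic functions, $E$ agrees with $-i\pr_\vartheta$, where $\pr_\vartheta$ generates the circle action on $S^{2n-1}$. Integrating by parts in $\vartheta$, we obtain the stated formula with
\[
\mathcal A_Q=\Pi_0\sum_{l=0}^nb_l(Q,\eta)E^l,\qquad b_n=r_n(\ol\zeta,\zeta)=\frac1{w(\ol\zeta,\zeta)}>0,
\]
where the $b_l$ are real analytic. The Toeplitz operator $\Pi_0b_n$ is invertible on $H$, and $E^l:H_n\to H$ is compact for $l<n$. So $\mathcal A_Q$ is a compact perturbation of the isomorphism $\Pi_0b_n(E+1)^n$.

Let $Q=Q_z$, $x=z/|z|$ and $s\to0$. The terms of \eqref{e-form} with $j<n$ contribute $O(s)$ to $\mathcal A_Q$. The terms in which $t\pr_t$ or $\pr_\vartheta$ falls on $r_n$ contribute $O(\sqrt s)$. Since $s\,\pr_t^n\big(t^{n-1}(t/s)^k\big)=(k)_n$ at $t=s$, we get
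\[
\mathcal A_{Q_z}=w(x)^{-1}(E)_n+O(\sqrt s)
\]
in operator norm. The operator $(E)_n:H_n\to H$ is bounded below on the functions vanishing at the origin. Hence $\dim{\rm Ker}\,\mathcal A_{Q_z}\leq1$ for small $s$, and Theorem~\ref{t-identity} completes the proof.
\end{proof}

Consider the connected complex manifold
\[
\mathcal Z=\{(Q,\zeta);\ Q\in\mathcal P,\ \zeta\in Q\cap B\}\cong B\times\mathbb{CP}^n .
\]
By \emph{fibers} we mean the fibers $Q\cap B$ of $\mathcal Z\to\mathcal P$, and $d'$ denotes the differential along them. A germ of hypersurface is \emph{vertical} if it is the preimage of a germ of hypersurface in $\mathcal P$. The set $\mathcal Z_0=\{(z,\zeta)\in Z;\ |\zeta|<1\}$ is the complement of a vertical hypersurface in $\mathcal Z$, so it is connected. Put $\mathcal Z_\varepsilon=\mathcal Z_0\cap\{|z|<1+\varepsilon\}$.

\begin{proposition}\label{p-cont}
The form $\theta=d'w/w$ on $\mathcal Z_\varepsilon$ extends meromorphically to $\mathcal Z$. Near every point of $\mathcal Z$ there is a holomorphic function $W\not\equiv0$ with $\theta=d'W/W$.
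\end{proposition}

\begin{proof}
By the Lyapunov--Schmidt reduction, locally on $\mathcal P$ the space ${\rm Ker}\,\mathcal A_Q$ is the image of the kernel of a square matrix $\mathcal M(Q)$ under an injective linear map. Both the matrix and the map are real analytic in $Q$. So the sets $\{\dim{\rm Ker}\,\mathcal A_Q\geq k\}$ are real analytic. By Lemma~\ref{l-fredholm} and connectedness, this set is all of $\mathcal P$ for $k=1$ and is nowhere dense for $k=2$.

A suitable column of the adjugate of $\mathcal M$ therefore gives, on a connected neighborhood $V$ of any point of $\mathcal P$, a real analytic family $\sigma_Q\in{\rm Ker}\,\mathcal A_Q$ which is not identically zero. It defines a real analytic function $\sigma$ on $\mathcal Z|_V$, holomorphic on the fibers. Two such functions are proportional on each fiber over a dense open set. So the forms $d'\sigma/\sigma$ patch together to a form $\theta$ on a dense open subset of $\mathcal Z$, and $\theta=d'w/w$ on $\mathcal Z_\varepsilon$.

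After multiplication by $\sigma^2$, the equation $\ol\pr\theta=0$ is a real analytic identity on the connected set $\mathcal Z|_V$. It holds on $\mathcal Z_\varepsilon$, and hence everywhere.

Take local holomorphic coordinates $(z,\eta)$ on $\mathcal Z$, where $z$ are coordinates on $\mathcal P$. Write $\sigma=\Sigma(z,\ol z,\eta)$ with $\Sigma(z,z^*,\eta)$ holomorphic. Then $\pr_\eta\Sigma/\Sigma$ is independent of $z^*$. We take $W=\Sigma(\cdot,z^*,\cdot)$, for a value of $z^*$ at which this function is not identically zero.
\end{proof}

Let $Y\subset\mathcal Z$ be the polar set of $\theta$. An irreducible factor $G$ of $W$ divides $d'G$ exactly when $\{G=0\}$ is vertical. Thus $Y$ is locally the union of the non-vertical components of $\{W=0\}$. It is a closed hypersurface, possibly empty, and it does not meet $\mathcal Z_\varepsilon$.

\subsection{The poles are characteristic}

For a covector at $(z,\zeta)\in Z$, put
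\begin{equation}\label{e-char}
\mathcal C(a\cdot dz+b\cdot d\zeta)=a\cdot b-(a\cdot z)(b\cdot\zeta).
\end{equation}
This is unchanged when a multiple of $d(z\cdot\zeta)$ is added, so $\mathcal C$ is a quadratic form on $T^*Z$. If a function $G$ on $Z$ is regarded as a symbol of degree zero, then $\mathcal C(dG)=\pr_zG\cdot\pr_\xi G$ on $Z$.

\begin{lemma}\label{l-char}
The form $\mathcal C$ vanishes on the conormal of $Y$ at every smooth point of $Y\cap\mathcal Z_0$.
\end{lemma}

\begin{proof}
Away from their zeros, two functions $W$ as in Proposition~\ref{p-cont} differ locally by a factor depending only on $z$. By \eqref{e-rec} and \eqref{e-factor}, the functions $Wq_j[W]$ therefore patch together to a meromorphic function on $\mathcal Z_0$. For $j<0$ it vanishes on $\mathcal Z_\varepsilon$, by \eqref{e-term}. Hence $q_j[W]=0$ for all $j<0$ and all $W$.

By continuity it suffices to consider a generic point of $Y\cap\mathcal Z_0$. There the symbol attached to $W$ is $p=G^kp_0$, where $k\geq1$, $G$ is an equation of $Y$ of degree zero, $dG\neq0$ and $p_0\neq0$. Put $c=\pr_zG\cdot\pr_\xi G$. We claim that
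\begin{equation}\label{e-leading}
q_{n-i}[W]=G^{-k-2i}\big(\gamma_ic^i/p_0+O(G)\big),
\end{equation}
where $O(G)$ denotes a holomorphic multiple of $G$, $\gamma_0=1$, and
\begin{equation}\label{e-gamma}
\gamma_i=-\sum_{l=1}^{\min(i,k)}(-1)^l\binom kl(2i-l)_l\,\gamma_{i-l},\qquad i\geq1.
\end{equation}
This is clear for $i=0$. If it holds for the indices less than $i$, then for $|\alpha|=l$, $1\leq l\leq i$,
\[
q_{n-i+l}\,\pr_z^\alpha p=G^{l-2i}\Big(l!\binom kl\gamma_{i-l}\,c^{i-l}(\pr_zG)^\alpha+O(G)\Big).
\]
Applying $\pr_\xi^\alpha$ replaces $G^{l-2i}$ by $(-1)^l(2i-l)_l(\pr_\xi G)^\alpha G^{-2i}$ in the leading term. Also $\sum_{|\alpha|=l}(\pr_zG)^\alpha(\pr_\xi G)^\alpha/\alpha!=c^l/l!$. So \eqref{e-rec} gives the claim.

Suppose $c\neq0$ at the point. Then \eqref{e-leading} shows that $\gamma_i=0$ for $i>n$. Let $I$ be the last index with $\gamma_I\neq0$. For $i=I+k$, equation \eqref{e-gamma} reads $(2I+k)_k\gamma_I=0$, a contradiction.
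\end{proof}

\begin{remark}\label{r-nonlinear}
Formula \eqref{e-gamma} gives $\gamma_2=3k$ and $\gamma_3=5k(4-k)$, and \eqref{e-leading} holds without any assumption of termination. If $wq_{-1}[w]$ were linear in the jets of $\log w$, then $\gamma_{n+1}$ would be linear in $k$. This is so for $n=1$, in agreement with \cite{Hi93}, but not for $n=2$.
\end{remark}

\subsection{There are no poles}\label{s-nopoles}

The next lemma allows us to argue at points of contact where a hypersurface is singular.

\begin{lemma}\label{l-contact}
Let $\Gamma$ be a germ of complex hypersurface at $0\in\mathbb C^m$, $m\geq2$, with coordinates $(v_1,v')$. Let $\Psi$ be a smooth real function with $\pr\Psi(0)=dv_1$ and $\Psi\geq\Psi(0)$ on $\Gamma$.
\begin{enumerate}
\item For every $v'$, the germ $\Gamma$ contains points $(o(\delta),\delta v')$ as $\delta\to0$.
\item The covector $dv_1$ is a limit of conormals of $\Gamma$ at smooth points tending to $0$.
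\end{enumerate}
\end{lemma}

\begin{proof}
The tangent cone of $\Gamma$ is a complex cone contained in $\{{\rm Re}\,v_1\geq0\}$, so it is $\{v_1=0\}$. The lowest homogeneous part of a reduced equation of $\Gamma$ is thus a multiple of a power of $v_1$. So $\Gamma$ is the zero set of a reduced Weierstrass polynomial in $v_1$ whose roots are $o(|v'|)$. This gives (1).

Choose a closed ball $V\subset\mathbb C^{m-1}$ on which the lowest homogeneous part of the discriminant has no zero. For small $\delta>0$, the part of $\Gamma$ over $\delta V$ is a disjoint union of graphs of holomorphic functions of size $o(\delta)$. By Cauchy's estimates, their differentials at the center of $\delta V$ tend to zero. This gives (2).
\end{proof}

\begin{proposition}\label{p-empty}
The hypersurface $Y$ is empty.
\end{proposition}

\begin{proof}
Suppose not. As $Y$ has no vertical component, it meets $\mathcal Z_0$. Choose $c<1$ such that $c(1+\varepsilon)>1$ and such that the closed set
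\[
K=\{z\in\mathbb C^N;\ (z,\zeta)\in Y\text{ for some }\zeta\text{ with }|\zeta|\leq c\}
\]
is not empty. Let $z^0\in K$ have minimal norm $R_0$. Then $R_0\geq1+\varepsilon$, and we may assume that $z^0=R_0e_1$.

Let $\Lambda\subset\mathbb C^N\setminus\ol B$ be the set of points whose whole fiber lies in $Y$. Since the fibers are connected, $\Lambda$ is locally given by the vanishing of the Taylor coefficients, along the fiber, of an equation of $Y$. So $\Lambda$ is a closed analytic set. It has codimension at least two, because $Y$ has no vertical component.

\emph{Step 1.} We claim that for every $\kappa>0$ there is a closed ball $\{|z-y|\leq R\}$, $R>0$, with the following properties. It is disjoint from $\Lambda$, it meets $K$, its interior does not meet $K$, and every point $z$ of contact with $K$ satisfies
\begin{equation}\label{e-contact}
|z-z^0|<\kappa,\qquad\Big|\frac{z-y}R-e_1\Big|<\kappa .
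\end{equation}
If $z^0\notin\Lambda$, take a small ball inside $\{|z|\leq R_0\}$, tangent to its boundary at $z^0$.

Suppose $z^0\in\Lambda$. Near $z^0$, the set $\Gamma=\{z;\ (z,e_1/z_1)\in Y\}$ is the zero set of one holomorphic function. It contains $z^0$, and it lies in $K$ because $1/R_0<c$. Hence $\Gamma$ is a hypersurface on which $|z|^2$ has a minimum at $z^0$.

The tangent cone of $\Lambda$ at $z^0$ has dimension at most $N-2$. So there are a unit vector $v\perp e_1$ and $\beta>0$ such that ${\rm dist}(z^0+\delta v,\Lambda)\geq4\beta\delta$ for small $\delta>0$. Put
\[
y=z^0+\delta v-\beta\delta e_1,\qquad R={\rm dist}(y,K).
\]
By Lemma~\ref{l-contact}(1), $R\leq\beta\delta+o(\delta)$. On the other hand, $R\geq R_0-|y|=\beta\delta+O(\delta^2)$. Thus $R=\beta\delta+o(\delta)$, and the closed ball misses $\Lambda$ when $\delta$ is small. A contact point $z$ has $|z|\geq R_0$ and $z-z^0=O(\delta)$, so ${\rm Re}\,(z_1-y_1)\geq\beta\delta-O(\delta^2)$. Therefore $(z-y)/R\to e_1$ as $\delta\to0$, uniformly over the contact points. This proves the claim.

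\emph{Step 2.} If $z$ is a contact point, $(z,\zeta)\in Y$ and $|\zeta|\leq c$, then $|\zeta|=c$. Indeed, $z\notin\Lambda$, so a local equation of $Y$ at $(z,\zeta)$ does not vanish identically on the fiber. By Hurwitz's theorem, it has zeros near $\zeta$ on all nearby fibers. If $|\zeta|<c$, then $z$ would be an interior point of $K$, which is impossible.

\emph{Step 3.} For large integers $k$, consider on $Y\cap\mathcal Z_0$ the function
\[
\Psi_k(z,\zeta)=\Big(\frac{|z-y|}R\Big)^{2k}+\Big(\frac{|\zeta|}c\Big)^{2k}.
\]
Its sublevel set $\{\Psi_k\leq2\}$ is nonempty and compact, so it has a minimum at some point $(z^k,\zeta^k)$. A subsequence converges to a point $(z,\zeta)\in Y$ with $|z-y|\leq R$ and $|\zeta|\leq c$. Then $z$ is a contact point, and $|\zeta|=c$ by Step 2. For large $k$ in the subsequence,
\[
\pr\Psi_k(z^k,\zeta^k)=\lambda_k\,\ol{(z^k-y)}\cdot dz+\nu_k\,\ol{\zeta^k}\cdot d\zeta,\qquad\lambda_k,\nu_k>0.
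\]
By \eqref{e-contact}, $(z-y)/R=z/|z|+O(\kappa)$. Using \eqref{e-char} and $z\cdot\zeta=1$, we get
\[
\frac{\mathcal C\big(\pr\Psi_k(z^k,\zeta^k)\big)}{\lambda_k\nu_kR}\longrightarrow\frac{\ol{(z-y)}\cdot\ol\zeta-c^2\,\ol{(z-y)}\cdot z}R=\frac{1-c^2R_0^2}{R_0}+O(\kappa).
\]
The implied constant depends only on $R_0$. Since $cR_0>1$, the limit is not zero if $\kappa$ was chosen small.

So for some $k$, the covector $\pr\Psi_k(z^k,\zeta^k)$ on $Z$ is nonzero, and $\mathcal C$ does not vanish on it. By Lemma~\ref{l-contact}(2), it is a limit of conormals of $Y$ at smooth points. This contradicts Lemma~\ref{l-char}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
It remains to show that $u=\log w$ is CR pluriharmonic. By Proposition~\ref{p-empty}, $\theta$ is holomorphic on $\mathcal Z\cong B\times\mathbb{CP}^n$.

Fix $\zeta\in B$. To each hyperplane $Q$ through $\zeta$, the form $\theta$ assigns a linear form on $T_\zeta Q$. This is a holomorphic section of the quotient bundle $(\mathbb C^N)^*/\mathcal O(-1)$ over $\mathbb{CP}^n$. Since $H^0(\mathcal O(-1))=H^1(\mathcal O(-1))=0$, it comes from a unique $\Theta(\zeta)\in(\mathbb C^N)^*$.

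A linear form is recovered, by a fixed linear map, from its restrictions to two fixed distinct linear hyperplanes. Hence $\Theta$ is a holomorphic one form on $B$. Its restriction to each affine hyperplane is closed, because locally $\theta=d'W/W$. As $N\geq3$, any two vectors lie in a hyperplane, so $d\Theta=0$.

Let $x\in X$. Near $(x,\ol x)$, use $\zeta$ and the direction $[z]\in\mathbb{CP}^n$ as coordinates on $Z$. The identity $d'u=\Theta|_{Q_z}$ holds there for $|\zeta|<1$. Recovering $\Theta$ from two fixed directions near $[x]$, we see that it extends holomorphically to a neighborhood of $\ol x$. The extension is closed, say $\Theta=dg$, and the identity persists. Thus
\[
u(z,\zeta)=g(\zeta)+h(z)
\]
near $(x,\ol x)$, with $h$ holomorphic near $x$. Since $u$ is real on $X$, it is the real part of the holomorphic function $h(z)+\ol{g(\ol z)}$ on $X$ near $x$. This proves (3).
\end{proof}

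\begin{proof}[Proof of Corollary~\ref{c-proj}]
Write $dV=w\,dV_{\rm FS}$, and regard $w$ as a circle invariant function on $X$. Up to a constant factor, $S_w(z,\ol z)=\sum_k\mathcal B_k([z])|z|^{2k}$. If $b_j\equiv0$ for $j>n$, then $\mathcal B_k$ is a polynomial in $k$ modulo $O(k^{-\infty})$ in every $\C^l$ norm. Summing the series shows that $\rho^NS_w$ is smooth up to $X$. By Theorem~\ref{t-main}, $\log w$ is CR pluriharmonic. Being circle invariant, it is constant. Conversely, if $w$ is constant, then $\mathcal B_k$ is a constant multiple of $(k+1)_n$.
\end{proof}

\end{document}
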